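\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals, hyperref, url}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\def\adj{\operatorname{adj}}
\def\codim{\operatorname{codim}}
\def\defect{\operatorname{def}}
\def\dist{\operatorname{dist}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}

\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
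\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calT{\mathcal{T}}
\def\hX{\widehat{X}}

\begin{document}
\title[The quadric algebra conjecture in codimension at most four]{The quadric algebra conjecture \\ in codimension at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth nondegenerate complex projective variety of dimension $n$ and codimension $c$, with $n\ge 2c-1$. The quadric algebra conjecture predicts that the algebra of twisted symmetric differentials $\bigoplus_m H^0(X,\operatorname{Sym}^m(\Omega^1_X(1)))$ is generated by the quadrics containing $X$. This was known for complete intersections and in codimension at most two. We prove it in codimensions three and four. In arbitrary codimension we prove it for $n\ge 3c-4$, and throughout the conjectured range if $X$ is not swept out by threefolds along which hyperplanes are tangent. The results include the dimensions $2c-1$ and $2c$, where varieties other than complete intersections are known to occur.
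\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

Let $X\subset\PP^N$ be a smooth, irreducible, nondegenerate complex projective variety of dimension $n$ and codimension $c$. Schneider \cite{Schneider} proved that if $n>c$, then $\Sym^m(\Omega^1_X)(j)$ has no nonzero sections for $j<m$. The sections in the borderline case $j=m$ form the algebra of \emph{twisted symmetric differentials}
\[
\calA(X)\colonequals\bigoplus_{m\ge0}H^0\big(X,\ \Sym^m(\Omega^1_X(1))\big).
\]
Write $I_2$ for the space of quadratic forms vanishing on $X$. Restricting such a form to the tangent spaces of $X$ gives an element of $\calA(X)_2$, so one has a homomorphism $\Sym I_2\to\calA(X)$. The \emph{quadric algebra conjecture} arose from work of Bogomolov and De Oliveira \cite{BDO}, and is studied by De Oliveira and Langdon in \cite{DL}:

\begin{conjecture}
\label{conjecture:quadric}
If $n>2(N-1)/3$, equivalently $n\ge2c-1$, then $\Sym I_2\to\calA(X)$ is surjective.
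\end{conjecture}

The conjecture holds for $c\le2$ and for complete intersections \cite{BDO,DL}; for the latter, see also \cite[Theorem~4.2.1]{Etesse}. Hartshorne's conjecture \cite{Hartshorne:small} predicts that $X$ is a complete intersection once $n>2c$, so the cases of most interest are $n=2c-1$ and $n=2c$. Our main theorem includes these two dimensions.

To state it, let $\gamma(X)$ be the largest dimension of a subvariety through a general point of $X$ along which some hyperplane is tangent to $X$. Let $\defect X\colonequals N-1-\dim X^*$ be the defect of the dual variety $X^*$. Then $\defect X\le\gamma(X)\le c-1$, where the second inequality is Zak's theorem on tangencies.

\begin{theorem}
\label{theorem:main}
Suppose that $c\ge3$ and $n\ge2c-1$, and that
\[
\defect X\le n-2c+2\qquad\text{and}\qquad\gamma(X)\le n-2c+4.
\]
Then $\Sym I_2\to\calA(X)$ is an isomorphism.
\end{theorem}

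\begin{corollary}
\label{corollary:cases}
Conjecture~\ref{conjecture:quadric} holds in each of the following cases:
\begin{enumerate}
\item $c\le4$, and hence whenever $N\le13$;
\item $c=5$ and $n\ge10$;
\item $n\ge3c-4$;
\item $\gamma(X)\le2$; for instance, when the twisted normal bundle $N_{X/\PP^N}(-1)$ is ample.
\end{enumerate}
\end{corollary}

We do not prove the conjecture in every codimension: the first case left open is that of ninefolds in $\PP^{14}$ with $\gamma(X)\ge3$.

A twisted symmetric differential of degree $2k$ is a form $P$ of multiplicity $k$ along $X$. We produce a quadric containing $X$ by correcting the Hessian of $P^{1/k}$ at a general point $v$. The correction term is a function on a family of trisecant planes through $v$, and the main work lies in showing that it descends to the ambient space. The method of playing a degenerate secant construction against the theorem on tangencies is due to Zak \cite{Zak}. In codimension two, Ran \cite{Ran} used multisecant lines to extend sections of $\calO_X(k)$, and De Poi, Mezzetti, and Sierra \cite{DMS} related quadratic normality to the irreducibility of the triple locus.

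The theorem also determines the sections of $\Sym^k$ of the conormal bundle in degree $2k$, see Corollary~\ref{corollary:symbolic}. Example~\ref{example:spinor} shows that the hypothesis on $\defect X$ cannot be omitted from Theorem~\ref{theorem:main}, and Example~\ref{example:severi} shows the same for the bound $n\ge2c-1$.

\section{Preliminaries}
\label{section:preliminaries}

In this section we assume only that $c\ge3$ and $n\ge2c-1$. Write $\PP^N$ as the space of lines in a vector space $V$, and let $\hX\subset V$ be the cone over $X$. We use the same letter for a point of $X$ and for a vector representing it. Let $T_x\subset V$ be the affine tangent space, of dimension $n+1$, and let $T_x^\perp\subset V^*$ be its annihilator. The \emph{contact locus} of $\lambda\in V^*$ is
\[
C_\lambda\colonequals\{x\in X\mid\lambda\in T_x^\perp\}.
\]
Thus $\gamma(X)$ is the maximum of $\dim_xC_\lambda$ over nonzero $\lambda\in T_x^\perp$, for $x$ general. A quadratic form is identified with its symmetric bilinear form.

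We use the following known results.
\begin{enumerate}
\item[(Z)] For $\lambda\ne0$, one has $\dim C_\lambda\le c-1$. Since $n>2(N-2)/3$, the secant variety of $X$ is $\PP^N$, and hence so is its tangent variety \cite[Chapters~I, II]{Zak}, \cite{FH}.
\item[(L)] Since $n\ge c+2$, the group $\Pic X$ is generated by $\calO_X(1)$ \cite{Larsen}. Consequently each hyperplane section of $X$ is integral, and a linear subspace of codimension at least two contains no divisor of $X$.
\item[(E)] If $\defect X>0$, then $\defect X\equiv n\bmod 2$. If $\dim X^*=n\le2N/3$, then $X$ is a hypersurface, a Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$, the Grassmannian $G(2,5)\subset\PP^9$, or the spinor tenfold in $\PP^{15}$. The first statement is due to Landman, and the second to Ein; see \cite{Ein} for both.
\end{enumerate}

\begin{lemma}
\label{lemma:stein}
Let $\varphi\colon Z\to V$ be a proper surjective morphism, where $Z$ is smooth and irreducible. Suppose $\varphi_*\calO_Z\ne\calO_V$. Then there is a prime divisor $D\subset Z$ mapping onto a hypersurface, with reduced equation $h$, such that $d(h\circ\varphi)$ vanishes along $D$.
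\end{lemma}

\begin{proof}
In the Stein factorization $Z\to W\to V$, the variety $W$ is normal, and of degree greater than one over $V$. As $V$ is simply connected, purity of the branch locus gives a prime divisor of $W$ along which $W\to V$ ramifies. This divisor is generically Cartier, so its preimage has a divisorial component $D$ that dominates it. Then $h\circ\varphi$ vanishes to order at least two along $D$.
\end{proof}

Let $\calT\subset X\times V$ be the total space of the bundle with fibers $T_x$, and $\tau\colon\calT\to V$ the projection. The blow-up $\widetilde{X^2}$ of $X\times X$ along the diagonal is the universal family over the Hilbert scheme $X^{[2]}$. Each of these smooth varieties carries a rank two subbundle $\calL\subset V\otimes\calO$, whose fibers are the secant and tangent lines. For $v\in V\smallsetminus\hX$, let
\[
\Sigma_v\subset\widetilde{X^2}\qquad\text{and}\qquad\Xi_v\subset X^{[2]}
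\]
be the fibers over $v$ of the maps from the total spaces of $\calL$ to $V$. Then $\Sigma_v$ is the disjoint union of the closed subset $X_v\colonequals\tau^{-1}(v)$ and the affine variety
\[
Y_v\colonequals\{x\in\hX\mid v-x\in\hX\}.
\]
The connectedness of the fibers of $\tau$, and the resulting description of $\calA(X)$ by polynomials, are due to \cite{BDO,DL}. We prove the next two lemmas in the form that we need.

\begin{lemma}
\label{lemma:secant}
For general $v$, the varieties $\Sigma_v$ and $\Xi_v$ are smooth and irreducible of dimension $n-c+1$, the variety $X_v$ is smooth and irreducible, and $T_x+T_{v-x}=V$ for each $x\in Y_v$. Moreover, $\tau_*\calO_\calT=\calO_V$.
\end{lemma}

\begin{proof}
Let $\psi$ be the map to $V$ from the total space of $\calL$ over $\widetilde{X^2}$; it is surjective by (Z). Suppose it admits a divisor $D$ as in Lemma~\ref{lemma:stein}. The divisor of tangent lines maps onto $V$, and $\hX$ has codimension at least two. Hence a general point of $D$ is a pair of independent vectors $x,y\in\hX$ with $w\colonequals x+y\notin\hX$ and $\lambda\colonequals dh_w\ne0$. The fiber $D\cap Y_w$ has dimension $n-c+1\ge c$, and maps quasi-finitely to $C_\lambda$. This contradicts (Z), so $\psi$ has connected fibers.

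Generic smoothness now gives the assertions about $\Sigma_v$, $\Xi_v$, and the tangent spaces, as well as the smoothness of $X_v$. The complement of a nonempty affine open set in an irreducible projective variety of dimension at least two is connected \cite[II.6.2]{Hartshorne:ample}, so $X_v$ is connected. The last assertion follows by Stein factorization.
\end{proof}

The quotient of the bundle $\calT$ by $\calO_X(-1)$ is dual to $\Omega^1_X(1)$. By Lemma~\ref{lemma:secant}, we may therefore identify $\calA(X)$ with the ring of polynomials $P$ on $V$ that satisfy
\[
dP_v(x)=0\qquad\text{for all }x\in X\text{ and }v\in T_x.
\]

\begin{lemma}
\label{lemma:forms}
Let $P\in\calA(X)$ be a nonzero form of degree $m>0$, and let $k$ be its order of vanishing along $X$. Then $m=2k$. For nonzero $x\in\hX$, let $\sigma_x$ be the part of degree $k$ of the polynomial $w\mapsto P(x+w)$, and set $\alpha(x,y)\colonequals(d\sigma_x)_y$. Then $\sigma_x$ is a form on $V/T_x$, so that $\alpha(x,y)\in T_x^\perp$, and for nonzero $x,y\in\hX$ one has
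\begin{equation}
\label{equation:secant}
P(sx+ty)=(st)^kP(x+y),\qquad dP_{sx+ty}=(st)^{k-1}\big(s\,\alpha(x,y)+t\,\alpha(y,x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_c$ be local equations of $\hX$ at $x$. As $\hX$ is smooth at $x$, one has $P\in(g_1,\dots,g_c)^k$. Hence $\sigma_x=\sigma(dg_1,\dots,dg_c)$ for a form $\sigma$ of degree $k$, which is nonzero if $x$ is general. For $v\in T_x$, set $q(v)\colonequals\frac12(d^2g_i(v,v))_i$. Then
\[
\varepsilon^mP(v)\ =\ P(x+\varepsilon v)\ =\ \varepsilon^{2k}\sigma(q(v))+O(\varepsilon^{2k+1}).
\]
The map $\tau$ is submersive at $(x,v)$ precisely when $q\colon T_x\to\CC^c$ is submersive at $v$. Thus $q$ is dominant for general $x$, and so $m=2k$. The form $P$ has degree $2k$ and vanishes to order $k$ at $x$ and $y$, while $dP$ has degree $2k-1$ and vanishes to order $k-1$ there. This gives~\eqref{equation:secant}.
\end{proof}

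\section{Proof of the main theorem, and some consequences}

Until the proof of Theorem~\ref{theorem:main} is complete, we assume its hypotheses, and set $d\colonequals\defect X$. Consider the conormal variety and its jumping locus,
\[
\calN\colonequals\{(x,\lambda)\in X\times V^*\mid\lambda\in T_x^\perp\},\qquad
\calJ\colonequals\{(x,\lambda)\in\calN\mid\dim_xC_\lambda>d\}.
\]
Then $\dim\calN=N$, and $\calJ$ is a proper closed subset that is conic, i.e., stable under scaling $\lambda$. Write $\calJ_x\subset T_x^\perp$ for its fiber over $x$.

The proof rests on a bound for the linear relations among three conormal spaces. Let $\calR\subset\calN^3$ be the set of triples $(x_i,\lambda_i)$ with
\[
\lambda_1+\lambda_2+\lambda_3=0,\qquad\lambda_3\ne0,\qquad\lambda_3(x_1)=\lambda_3(x_2)=0.
\]
Note that $\lambda_1(x_2)=\lambda_2(x_1)=0$ on $\calR$.

\begin{proposition}
\label{proposition:relations}
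Let $R\subset\calR$ be an irreducible conic subvariety on which $(x_3,\lambda_3)\in\calJ$. If the projection $x_3\colon R\to X$ is dominant, then the image of $R$ in $X^3$ has codimension at least two.
\end{proposition}

Once two of the pairs $(x_i,\lambda_i)$ are fixed, the third point moves in a contact locus. We use this first to place all three pairs in $\calJ$, and then again to obtain a contact locus that is too large. The facts needed about $\calJ$ are collected in Lemma~\ref{lemma:jumping} below.

\begin{proof}
Suppose that the image has codimension at most one, so that $\dim R\ge3n$. For $\{i,j,l\}=\{1,2,3\}$, let $R_{jl}\subset\calN^2$ be the closure of the image of $R$ in the factors $j,l$. On a fiber of $R\to R_{jl}$ the form $\lambda_i$ is constant, and $x_i$ embeds the fiber in $C_{\lambda_i}$. Hence
\begin{equation}
\label{equation:count}
\dim_{x_i}C_{\lambda_i}\ \ge\ \dim R-\dim R_{jl}\qquad\text{at each point of }R.
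\end{equation}
Since $x_2$ lies on the hyperplane $\lambda_3$, one has $\dim R_{23}\le\dim\calJ+(n-1)+c$. Therefore
\[
\dim_{x_1}C_{\lambda_1}\ \ge\ n-2c+1+\codim\calJ.
\]
The right side is positive. If $d>0$, it is at least $n-2c+3$ by Lemma~\ref{lemma:jumping}(1). In either case it exceeds $d$, so $(x_1,\lambda_1)\in\calJ$, and likewise $(x_2,\lambda_2)\in\calJ$.

It follows that the fiber of $R_{12}$ over $(x_1,x_2)$ lies in $(\calJ_{x_1}\cap x_2^\perp)\times(\calJ_{x_2}\cap x_1^\perp)$. The image of $R_{12}$ in $X^2$ has codimension at most one, so Lemma~\ref{lemma:jumping}(2) gives
\begin{equation}
\label{equation:bound}
\dim R_{12}\ \le\ 2n+2(c-2).
\end{equation}
By~\eqref{equation:count}, we get $\gamma(X)\ge n-2c+4\ge3$. This is impossible for $c=3$ by (Z). For $c\ge4$, the hypothesis on $\gamma(X)$ forces equality in~\eqref{equation:bound}, and it remains to exclude this.

Assume equality holds. Then $R_{12}$ dominates $X^2$, and for general $(x_1,x_2)$, the point $x_3$ ranges over a set of dimension at least $n-1$. By Lemma~\ref{lemma:secant}, the map $\hX\to V/T_{x_1}$ is dominant, so $x_2$ defines a general hyperplane in $T_{x_1}^\perp$; the same holds with the indices exchanged. The general fiber of $R_{12}\to X^2$ is thus a union of products $\Gamma_1\times\Gamma_2$, where
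\[
\Gamma_1=J_1\cap x_2^\perp,\qquad\Gamma_2=J_2\cap x_1^\perp,
\]
and $J_i$ is an irreducible component of $\calJ_{x_i}$ that is a hypersurface in $T_{x_i}^\perp$. Here $\Gamma_i$ is irreducible and generically reduced by Bertini's theorem, since $c\ge4$. In particular, $R$ dominates a component $\calJ_i$ of $\calJ$ of codimension one in $\calN$, for $i=1,2$. Lemma~\ref{lemma:jumping}(1) then gives $d=0$.

Work at a general point of $R$, and represent each $x_i$ by a vector. There $R_{12}$ is cut out transversally in $\calJ_1\times\calJ_2$ by the equations $\lambda_1(x_2)=0$ and $\lambda_2(x_1)=0$. Each tangent vector to $R$ satisfies $\dot\lambda_3(x_3)=-\lambda_3(\dot x_3)=0$, so the functional $(\dot\lambda_1+\dot\lambda_2)(x_3)$ vanishes on the tangent space of $R_{12}$. It is hence a combination of the differentials of the two equations, with coefficients $s,t\in\CC$. That is,
\begin{equation}
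\label{equation:lagrange}
\dot\lambda_1(x_3-sx_2)=t\,\lambda_2(\dot x_1),\qquad\dot\lambda_2(x_3-tx_1)=s\,\lambda_1(\dot x_2)
\end{equation}
for all tangent vectors $(\dot x_i,\dot\lambda_i)$ to $\calJ_i$.

Suppose that $J_1$ is a hyperplane. Taking $\dot x_1=0$ gives $x_3\in J_1^\perp+\CC x_2$. For fixed $(x_1,x_2)$, this confines $x_3$ to finitely many linear spaces of codimension $c-2\ge2$, contrary to (L). So $J_1$ is not a hyperplane, and by symmetry neither is $J_2$. Hence $\Gamma_1$ spans $T_{x_1}^\perp\cap x_2^\perp$, and $\Gamma_2$ spans $T_{x_2}^\perp\cap x_1^\perp$.

Suppose next that $s=t=0$. The image $S$ of $\calJ_1$ in $V^*$ has dimension at least $(N-1)-(c-1)=n$ by (Z), and $x_3$ is annihilated by the tangent space of $S$ at $\lambda_1$. Thus $x_3$ lies in a projective subspace of dimension at most $c$ that depends only on the point $\lambda_1$ of $\PP(\Gamma_1)$. For fixed $(x_1,x_2)$, it ranges over a set of dimension at most $c+(c-3)\le n-2$, again a contradiction.

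By symmetry, we may now assume $t\ne0$. Let $C\subset X$ be the fiber of $\calJ_1\to S$ over $\lambda_1$, and let $K\subset T_{x_1}$ be its affine tangent space at $x_1$. As $\calJ_2$ is irreducible and dominates $X$, one has $\dim R_{23}\le(N-1)+(N-2)$. The fiber of $R\to R_{23}$ embeds in $C$, so
\[
\dim K-1\ \ge\ n-2c+3\ \ge\ 2.
\]
Taking $\dot\lambda_1=0$ in~\eqref{equation:lagrange} gives $\lambda_2(K)=0$. This holds for general $\lambda_2\in\Gamma_2$, so
\[
K\ \subset\ T_{x_2}+\CC x_1.
\]
Let $X'$ be the hyperplane section of $X$ defined by $\lambda_1$. Comparing dimensions shows that $R$ dominates the irreducible variety $\{\lambda_1(x_2)=0,\ \lambda_1\neq0\}\subset\calJ_1\times X$, so $x_2$ is a general point of $X'$. Since $K\subset\ker\lambda_1$, the affine tangent space $T_{x_2}X'$ meets $K$ in dimension at least two. The fiber $F$ through $x_2$ of the projection of $X'$ from $K$ therefore has dimension at least two, and by generic smoothness $K+T_yX'$ is constant for $y\in F$ near $x_2$.

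Let $\lambda\in T_{x_2}^\perp\cap x_1^\perp$. Then $\lambda$ annihilates $K+T_{x_2}X'$, and hence $T_yX'$ for such $y$. So $\lambda=u(y)\lambda_1$ on $T_y$, where $u$ is a regular function near $x_2$ on $F$ with $u(x_2)=0$. The zero set of $u$ has positive dimension and lies in $C_\lambda$. As $d=0$, we conclude that $T_{x_2}^\perp\cap x_1^\perp\subset\calJ_{x_2}$ for general $(x_1,x_2)$. This contradicts Lemma~\ref{lemma:jumping}(2).
\end{proof}

\begin{lemma}
\label{lemma:jumping}
The jumping locus has the following properties:
\begin{enumerate}
\item If $d>0$, then $\calJ$ has codimension at least two in $\calN$.
\item Outside a subset of codimension at least two in $X\times X$, one has $\dim(\calJ_x\cap y^\perp)\le c-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L), the Picard group of $\PP(\calN)$ is generated by the hyperplane classes $\eta$ and $\zeta$ of $X$ and $X^*$. Set $m\colonequals\dim X^*=N-1-d$. Suppose $\PP(\calJ)$ contains a prime divisor $G$. The image of $G$ in $X^*$ has dimension at most $m-2$, so $G\cdot\zeta^{m-1}=0$.

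If $d>0$, then $G$ misses the general fiber of $\PP(\calN)\to X^*$, on which $\eta$ is ample and $\zeta$ is trivial. Hence $G$ is a positive multiple of $\zeta$, which contradicts $\zeta^m\ne0$. This proves (1). If $d=0$, then a general member of $|\eta|$ is generically finite over its image in $X^*$, so $\eta\cdot\zeta^{m-1}>0$, and $G$ is not pulled back from $X$. In either case, $\calJ_x\ne T_x^\perp$ for $x$ outside a subset of codimension at least two.

For such $x$, the set $\calJ_x$ contains only finitely many hyperplanes $J$ of $T_x^\perp$. If $\calJ_x\cap y^\perp$ has dimension at least $c-1$, then $y$ lies in one of the spaces $J^\perp$. These have codimension $c-1\ge2$, so (2) follows from (L).
\end{proof}

\begin{proposition}
\label{proposition:dominant}
The map $\Phi\colon\hX^3\to V^2$ with $(x,y,z)\mapsto(x+y,\ x+z)$ is dominant. In particular, $Y_v+\hX$ is dense in $V$ for general $v$.
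\end{proposition}

\begin{proof}
Suppose not. Let $(v,w)$ be a general point of the image, and $(\mu,\nu)$ a nonzero conormal vector there. The image is stable under exchanging $v$ and $w$, so we may take $\nu\ne0$. At each point $(x,y,z)$ of the fiber over $(v,w)$, one has
\[
\mu+\nu\in T_x^\perp,\qquad\mu\in T_y^\perp,\qquad\nu\in T_z^\perp.
\]
This fiber is closed in $V^3$ and has dimension at least $n-2c+2\ge1$, so it is unbounded. Along a suitable sequence in it, $x$, $y$, and $z$ tend to a common point $p\in X$. The secant lines tend to tangent lines, so $v,w\in T_p$, while $\mu,\nu\in T_p^\perp$. Thus $\nu$ vanishes on $v$ and $w$, and hence on $x$ and $y$. So $(x,y,z)$, together with $(-\mu-\nu,\mu,\nu)$, is a point of $\calR$.

It follows that some component $R$ of $\calR$ dominates $X^3$. Then $\dim R\ge3n+1$ and $\dim R_{12}\le2n+2(c-1)$. The inequality~\eqref{equation:count} gives $\dim_{x_3}C_{\lambda_3}\ge n-2c+3>d$ on $R$, contradicting Proposition~\ref{proposition:relations}.
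\end{proof}

The next proposition is the source of the quadrics.

\begin{proposition}
\label{proposition:quadric}
Let $v\in V$ be general, and suppose that no line through $v$ meets $X$ in a scheme of length at least three. Let $B$ be a symmetric bilinear form on $V$ such that $B(x,T_x)=0$ for all $x\in Y_v$. Then there exists $Q\in I_2$ with $Q(v,-)=B(v,-)$.
\end{proposition}

\begin{proof}
View $\Sigma_v$ as the universal subscheme in $\Xi_v\times X$. It is contained in the zero scheme of $\calO_X(-1)\to V/\calL$, and by hypothesis the two schemes have the same fibers over $\Xi_v$. Since $\Sigma_v$ is flat over $\Xi_v$, they coincide. Let $H$ be the blow-up of $\Xi_v\times X$ along $\Sigma_v$, with exceptional divisor $E$. Then $H$ is smooth and irreducible, and $\calO_X(-1)(E)$ is a line subbundle of $V/\calL$ on $H$. Let $\Pi\subset V\otimes\calO_H$ be its preimage, and $Z$ the total space of $\Pi$. The projection $\varphi\colon Z\to V$ is proper, it is surjective by Proposition~\ref{proposition:dominant}, and
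\[
\dim Z-\dim V\ =\ n-2c+3\ \ge\ 2.
\]

The section $z\mapsto B(z,z)$ of $\calO_X(2)$ vanishes to order two along a dense subset of the smooth variety $\Sigma_v\subset\Xi_v\times X$, and hence along all of it. It is thus a section of $(\Pi/\calL)^{-2}$ on $H$. Equivalently, it defines a regular function $g$ on $Z$, quadratic on the fibers of $\Pi$, such that away from $E$ one has
\[
g(p+z)=B(z,z)\qquad\text{for }p\in\calL\text{ and }z\in\calO_X(-1).
\]
We claim that $\varphi_*\calO_Z=\calO_V$. Granting this, $g=G\circ\varphi$ for a quadratic form $G$ on $V$. This form is invariant under translation by $v$, so $G(v,-)=0$, and it agrees with $B$ on $\hX$. Hence $Q\colonequals B-G$ is as required.

To prove the claim, first consider a point $w$ outside the cone $\hX+\CC v$, which has codimension $c-1\ge2$ in $V$. The line spanned by $v$ and $w$ misses $X$, so each plane containing this line meets $X$ in a finite set. A point of $\varphi^{-1}(w)$ is determined by its image $(\xi,z)\in\Xi_v\times X$ and its plane $\Pi$, and this plane equals both $\calL_\xi+\CC w$ and $\langle v,w,z\rangle$. Therefore $\varphi^{-1}(w)$ is finite over $\Xi_v$, and also over $X$. It follows that $\varphi^{-1}(w)$ meets the preimage of each of the following prime divisors of $H$:
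\begin{enumerate}
\item[(a)] The divisor where $\xi$ is nonreduced, since $\Xi_v\smallsetminus X_v$ is affine.
\item[(b)] The divisor $E$. Indeed, $w$ trivializes $\Pi/\calL$ on the fiber, so $E$ restricts there to the ample class $\calO_X(1)$.
\item[(c)] The divisor where $z\in D_0$, for a prime divisor $D_0\subset X$ not containing the image of $\Sigma_v$, since $D_0$ is ample by (L).
\end{enumerate}
So the preimage in $Z$ of each of these divisors dominates $V$.

Suppose the claim fails, and take $D$ and $h$ as in Lemma~\ref{lemma:stein}. Then $D$ is none of the divisors above, and it does not map into $\hX+\CC v$. At a general point of $D$, we can therefore write
\[
w=sx+ty+z,\qquad\text{where }x,y,z\in\hX\smallsetminus\{0\},\quad x+y=v,\quad s\ne t.
\]
The tangent space of $Y_v$ at $x$ is $T_x\cap T_y$, so the image of $d\varphi$ at this point is
\[
\CC x+\CC y+(T_x\cap T_y)+T_z.
\]
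This space is annihilated by $\lambda_3\colonequals dh_w\ne0$. Hence $\lambda_3=-\lambda_1-\lambda_2$ with $\lambda_1\in T_x^\perp$ and $\lambda_2\in T_y^\perp$, and we obtain a point of $\calR$. The same $\lambda_3$ serves at the nearby points of $D\cap\varphi^{-1}(w)$. That fiber has dimension at least $n-2c+3>d$ and is finite over $X$, so $(z,\lambda_3)\in\calJ$.

Let $\calD\subset X^3$ be the closure of the image of the part of $\calR$ where $(x_3,\lambda_3)\in\calJ$. It does not depend on $v$. By Proposition~\ref{proposition:relations}, each component of $\calD$ either has codimension at least two, or has the form $X\times X\times D_0$. The varieties $Y_v\times X$ are the fibers of a map $\hX\times\hX\times X\to V$, so for general $v$, the components of the first kind pull back to subsets of codimension at least two in $Y_v\times X$. But the triples $(x,y,z)$ arising from $D$ lie in $\calD$, and form a set of codimension at most one in $Y_v\times X$. Thus $D$ is a divisor of type (c), which is a contradiction.
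\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $v$ be general. We first check that the map $I_2\to V^*$ with $Q\mapsto Q(v,-)$ is injective. Suppose $Q(v,-)=0$. For $x\in Y_v$ and $y=v-x$, one has
\[
Q(x,-)=-Q(y,-)\ \in\ T_x^\perp\cap T_y^\perp=0.
\]
So $Q$ vanishes on $Y_v+\hX$, and $Q=0$ by Proposition~\ref{proposition:dominant}. Hence the elements of a basis $q_1,\dots,q_r$ of $I_2$ have independent differentials at $v$, and $\Sym I_2\to\calA(X)$ is injective.

For surjectivity, let $P\in\calA(X)$ be a nonzero form of positive degree. By Lemma~\ref{lemma:forms}, it has degree $2k$ and multiplicity $k$ along $X$; we argue by induction on $k$. As $v$ is general, $P(v)\ne0$. A line through $v$ therefore cannot meet $X$ in a scheme of length at least three, for $P$ would have at least $3k$ zeros on it. Set
\[
B\colonequals d^2P_v-\frac{k-1}{k\,P(v)}\ dP_v\otimes dP_v.
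\]
Let $x\in Y_v$ and $y=v-x$. Differentiating~\eqref{equation:secant} with respect to $s$ at $s=t=1$ gives
\[
dP_v(x)=kP(v),\qquad d^2P_v(x,-)=\alpha(x,y)+(k-1)\,dP_v.
\]
Hence $B(x,-)=\alpha(x,y)\in T_x^\perp$, and $B(v,-)=\alpha(x,y)+\alpha(y,x)=dP_v$. By Proposition~\ref{proposition:quadric}, there exists $Q_v\in I_2$ with $Q_v(v,-)=dP_v$. It is unique by the first paragraph, so
\[
Q_v=\sum_iP_i(v)\,q_i\qquad\text{and}\qquad dP=\frac12\sum_iP_i\,dq_i
\]
for rational functions $P_i$ that are homogeneous of degree $2k-2$.

We next show that each $P_i$ is a polynomial. Since $T_x^\perp\cap T_y^\perp=0$, one has $Q_v(x,-)=\alpha(x,y)$. Thus, for $z\in\hX$ and $w=x+z$,
\[
Q_v(w,w)\ =\ 2\,\alpha(x,y)(z)\ =\ 2\,(d\sigma_x)_y(z).
\]
Fix a Hermitian norm on $V$. In what follows, $M$ denotes constants depending only on $X$, $P$, and the norm. If $\theta$ is the angle between the lines $\CC x$ and $\CC y$, then $\dist(y,T_x)\le M|y|\sin^2\theta$, because $X$ is smooth and compact. Also, $|x+y|\ge\max(|x|,|y|)\sin\theta$. Hence
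\[
|x|\dist(y,T_x)\le M|v|^2,\qquad\text{and similarly}\qquad|x|\dist(z,T_x)\le M|w|^2.
\]
Now $\sigma_x$ is a form of degree $k$ on $V/T_x$ whose coefficients have degree $k$ in $x$, so
\[
|Q_v(w,w)|\ \le\ M|x|^k\dist(y,T_x)^{k-1}\dist(z,T_x)\ \le\ M|v|^{2k-2}|w|^2.
\]
By Proposition~\ref{proposition:dominant}, this bound holds on a dense open subset of $V^2$. The rational function $\sum_iP_i(v)q_i(w)$ is thus locally bounded, and is therefore a polynomial. So each $P_i$ is a polynomial.

Finally, $\sum_idP_i\wedge dq_i=0$, and the $dq_i$ are generically independent, so each $dP_i$ is generically a linear combination of the $dq_j$. Consequently $(dP_i)_v(x)=0$ for general $(x,v)\in\calT$, that is, $P_i\in\calA(X)$. By induction, $P_i\in\CC[q_1,\dots,q_r]$. Euler's formula gives $2kP=\sum_iP_iq_i$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:cases}]
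The case $c\le2$ is in \cite{BDO,DL}, so assume $c\ge3$. In cases (3) and (4), one has $\defect X\le\gamma(X)\le n-2c+3$. The parity statement in (E) improves this to $\defect X\le n-2c+2$, and Theorem~\ref{theorem:main} applies. If $N_{X/\PP^N}(-1)$ is ample, then it has no trivial quotient on a curve, so $\gamma(X)=0$.

The only cases of (1) and (2) not covered by (3) are $(n,c)=(7,4)$ and $(10,5)$. In both, $\gamma(X)\le c-1=n-2c+4$. By parity, Theorem~\ref{theorem:main} applies unless $\defect X=c-1$, that is, unless $\dim X^*=n$. In that event $X$ is the spinor tenfold by (E), and this variety is treated in Example~\ref{example:spinor}.
\end{proof}

\begin{corollary}
\label{corollary:symbolic}
Let $X$ be as in Theorem~\ref{theorem:main}, with ideal sheaf $\calI$. For each $k\ge1$, the natural maps
\[
\Sym^kI_2\to H^0\big(\PP^N,\ \calI^k(2k)\big)\to H^0\big(X,\ \Sym^k(\calI/\calI^2)(2k)\big)
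\]
are isomorphisms. In particular, if $X$ lies on no quadric, then each hypersurface of multiplicity $k$ along $X$ has degree at least $2k+1$.
\end{corollary}

\begin{proof}
The secant lines fill $\PP^N$, so a nonzero form of multiplicity $j$ along $X$ has degree at least $2j$. Hence the second map is injective. Composition with the quadratic map $q$ from the proof of Lemma~\ref{lemma:forms}, which is the second fundamental form up to a scalar, defines a map
\[
\Sym^k(\calI/\calI^2)(2k)\to\Sym^{2k}(\Omega^1_X(1)).
\]
This map is injective, since $q$ is dominant at a general point of $X$. The resulting composite $\Sym^kI_2\to\calA(X)_{2k}$ is the isomorphism of Theorem~\ref{theorem:main}, and the assertions follow.
\end{proof}

\section{Examples}

We begin with varieties covered by Theorem~\ref{theorem:main} that are not complete intersections.

\begin{example}
\label{example:pfaffian}
Take a general skew-symmetric matrix of size $2e+1$, where $e\ge2$, whose entries are linear forms on $\PP^8$ or $\PP^9$. Its submaximal Pfaffians generate the ideal of a smooth variety $X$ of codimension three, and of dimension five or six. If $e=2$, then $X$ is $G(2,5)$ or a hyperplane section of it, and $\calA(X)$ is a polynomial ring in five variables. If $e\ge3$, then $X$ lies on no quadric, so
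\[
H^0\big(X,\ \Sym^m(\Omega^1_X(1))\big)=0\qquad\text{for each }m>0.
\]
\end{example}

The map $\Sym I_2\to\calA(X)$ need not be injective when $\defect X=n-2c+4$:

\begin{example}
\label{example:spinor}
Let $X\subset\PP^{15}$ be the spinor tenfold, for which $\defect X=\gamma(X)=4$. If $U$ is the tautological bundle of rank five, then $\Omega^1_X=\bigwedge^2U$ and $\calO_X(2)=\det U^*$. The bundle $\Sym^m(\bigwedge^2U)$ is the sum of the Schur functors of $U$ indexed by the partitions $(a,a,b,b,0)$ with $a\ge b$ and $a+b=m$. After twisting by $\calO_X(m)$, the corresponding highest weights are
\[
(m/2,\ e,\ e,\ -e,\ -e),\qquad\text{where }e=(a-b)/2.
\]
Such a weight is dominant for $\operatorname{Spin}_{10}$ if and only if $e=0$. By the Borel--Weil theorem, $\calA(X)$ vanishes in odd degrees, and $\calA(X)_{2k}$ is the irreducible representation with highest weight $(k,0,0,0,0)$. The image of $\Sym^kI_2$ is a nonzero subrepresentation, so Conjecture~\ref{conjecture:quadric} holds for $X$. However, $\dim\Sym^2I_2=55$, whereas $\dim\calA(X)_4=54$.
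\end{example}

Finally, surjectivity may fail when $n=2c-2$, as one sees from a projected Severi variety:

\begin{example}
\label{example:severi}
Let $X'\subset\PP^8$ be the variety of $3\times3$ matrices of rank one, and let $X\subset\PP^7$ be its isomorphic projection from the identity matrix. Then $(n,c)=(4,3)$, and $\calA(X)=\calA(X')$. The tangent variety of $X'$ is the determinantal cubic, which lies on no quadric. Hence the nine quadrics defining $X'$ give independent elements of $\calA(X)_2$.

A quadric containing $X'$ has the form $A\mapsto\tr(M\adj A)$ for a matrix $M$. Its differential at the identity is given by the matrix $(\tr M)\,\mathrm{Id}-M$, which vanishes only for $M=0$. No such quadric is therefore a cone with vertex the identity, and so $X$ lies on no quadric.
\end{example}

\end{document}
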